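\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\check{\mathrm{Ric}}{}^{\#}}
\newcommand{\ptr}{\check{/\!/}}

\begin{document}

\title{Integration by parts for degenerate diffusion measures by resampling
the redundant noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the integration by parts formula of Elworthy, Le Jan
and Li for the law of a degenerate diffusion on a compact manifold. The part of
the noise which does not move the diffusion is replaced by an independent copy,
and the copy is integrated out. L\'evy's characterisation of Brownian motion and
Fubini's theorem thus take the place of the filtering theorem. The argument
needs no parallel translation, Weitzenb\"ock formula or martingale
representation theorem. Constant rank is used only to put the result in
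geometric form.
\end{abstract}

\noindent
R\'esum\'e: On donne une d\'emonstration courte de la formule d'int\'egration
par parties d'Elworthy, Le Jan et Li pour la loi d'une diffusion
d\'eg\'en\'er\'ee. Le bruit redondant est remplac\'e par une copie
ind\'ependante, que l'on \'elimine ensuite par le th\'eor\`eme de Fubini.

\bigskip

{\bf A.} On a compact $C^\infty$ manifold $M$ take smooth vector fields
$A,X_1,\dots,X_m$. Let $X(y):\R^m\to T_yM$ send the basis vector $e_i$ to
$X_i(y)$, and let $\xi_t$, $0\le t\le T$, be the flow of
\begin{equation}\label{sde}
dx_t=X(x_t)\circ dB_t+A(x_t)\,dt,
\end{equation}
where $B$ is a Brownian motion in $\R^m$. Fix $x_0\in M$ and put
$x_t=\xi_t(x_0)$. The main result of \cite{ELL96}, formula (9) there, is an
integration by parts formula for the law $\mu$ of $x$ on $C_{x_0}([0,T];M)$.
It is the Theorem of \S C below. This section proves the two preliminary
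formulae of \cite{ELL96}. The new argument is in \S B.

Besides It\^o calculus and the Cameron--Martin theorem we use two standard
facts about flows \cite[\S 3.3 and Ch.~4]{Kun90}. First, $\xi$ is a continuous
path of $C^\infty$ diffeomorphisms, and its derivative $T\xi_t$ solves the
differentiated equation. Second, if $y_t$ is adapted with absolutely continuous
paths, then $\xi_t(y_t)$ solves (\ref{sde}) with the extra drift
$T\xi_t(\dot y_t)\,dt$ (the It\^o--Wentzell formula).

Fix $k$ in the Cameron--Martin space $H=L_0^{2,1}([0,T];\R^m)$ and put
$K_t=X(\cdot)k_t$. For $\theta\in C_{id}([0,T];\mathrm{Diff}M)$ set
\[
S_t=ad(\theta_t^{-1})\dot K_t=(T\theta_t)^{-1}\dot K_t\circ\theta_t,
\qquad
\mathcal V(\theta)_t=T\theta_t\int_0^tS_s\,ds .
\]
Let $\eta^\tau_t$ be the flow of the ordinary equation $\dot y=\tau S_t(y)$,
and put $\Phi_\tau(\theta)_t=\theta_t\circ\eta_t^\tau$. Variation of constants
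gives
$\frac{d}{d\tau}\eta^\tau_t
=T\eta_t^\tau\int_0^t(T\eta_s^\tau)^{-1}S_s\circ\eta_s^\tau\,ds$. Hence
\begin{equation}\label{curve}
\frac{d}{d\tau}\Phi_\tau(\theta)=\mathcal V(\Phi_\tau(\theta))
\end{equation}
in every $C^r$ topology, uniformly in $t$. By the It\^o--Wentzell formula
$\Phi_\tau(\xi)$ is the flow of (\ref{sde}) driven by $B+\tau k$. So for
measurable $G\ge0$ the Cameron--Martin theorem gives
\begin{equation}\label{cm}
\E\,G(\Phi_\tau(\xi))=\E\,G(\xi)\rho_\tau,\qquad
\rho_\tau=\exp\Big(\tau\int_0^T\langle\dot k_s,dB_s\rangle
-\frac{\tau^2}{2}|k|_H^2\Big).
\end{equation}
Let $F$ be bounded and $C^1$, with $dF(\mathcal V(\xi))\in L^p$ for some $p>1$.
By (\ref{curve}) and (\ref{cm}),
\[
\E\,F(\xi)(\rho_\tau-1)=\int_0^\tau\E\big[dF(\mathcal V(\xi))\,\rho_u\big]\,du .
\]
We may differentiate at $\tau=0$, because $\tau\mapsto\rho_\tau$ is $C^1$ in
$L^q$ for every $q<\infty$. For unbounded $F$ apply the result to
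$n\arctan(F/n)$ and use dominated convergence. This proves:

\medskip
{\it The law of $\xi$ is quasi-invariant under each $\Phi_\tau$, and
\begin{equation}\label{mother}
\E\,dF\Big(T\xi_\cdot\int_0^\cdot ad(\xi_s^{-1})\dot K_s\,ds\Big)
=\E\,F(\xi)\int_0^T\langle\dot k_s,dB_s\rangle
\end{equation}
for every $C^1$ function $F$ on $C_{id}([0,T];\mathrm{Diff}M)$ such that the
left integrand is in $L^p$ for some $p>1$ and the right one is integrable.}
\medskip

Now embed $M$ in some $\R^N$ and extend $X$ and $A$ smoothly, with compact
support. Write $\partial_vg$ for the derivative of a vector or matrix valued
function $g$ in the direction $v$, and $\partial_i$ for $\partial_{X_i}$. In
stochastic equations all coefficients are evaluated at $x_t$. The It\^o form of
(\ref{sde}) is
\begin{equation}\label{ito}
dx=X\,dB+b\,dt,\qquad b=A+\tfrac12\sum_i\partial_iX_i ,
\end{equation}
and $U_t=\mathcal V(\xi)_t(x_0)=T\xi_t\int_0^t(T\xi_s)^{-1}X(x_s)\dot k_s\,ds$
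is the solution of
\begin{equation}\label{U}
dU=\partial_UX\,dB+(\partial_Ub+X\dot k)\,dt,\qquad U_0=0 .
\end{equation}
This equation is linear with bounded coefficients, so $\sup_t|U_t|$ has moments
of all orders.

Let $BC^1$ be the class of $C^1$ functions $F$ on $C_{x_0}([0,T];M)$ with
$|dF(v)|\le c\sup_t|v_t|$ for some $c$. Such an $F$ may be unbounded, but $F(x)$
has moments of all orders. Indeed, two paths within a small uniform distance
$\epsilon=\epsilon(M)$ are joined by the projection to $M$ of the segment
between them, so their values of $F$ differ by at most a constant. Let $\kappa$
be the $\frac14$-H\"older constant of $x$. Stopping $x$ at the multiples of
$(\epsilon/\kappa)^4$ links it to the constant path in at most
$1+T(\kappa/\epsilon)^4$ such steps, and $\kappa$ has all moments by
Kolmogorov's criterion. Thus (\ref{mother}) applies to
$\theta\mapsto F(\theta_\cdot(x_0))$:

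\medskip
{\it For $F\in BC^1$ and $k\in H$,}
\begin{equation}\label{bismut}
\E\,dF(U)=\E\,F(x)\int_0^T\langle\dot k_s,dB_s\rangle .
\end{equation}

\noindent
{\bf Remarks:} (i) Formulae (\ref{bismut}) and (\ref{mother}) are (4) and (5)
of \cite{ELL96} respectively. For the latter, give
$\mathcal H=\{X(\cdot)e:e\in\R^m\}$ the quotient norm and take $k$ orthogonal to
the kernel of $e\mapsto X(\cdot)e$, which does not restrict $K$. Then
$\langle\dot k_s,dB_s\rangle=\langle\dot K_s,X(\cdot)dB_s\rangle_{\mathcal H}$.

(ii) The method of this section is that of \cite{ELL96} and \cite{EL96}, and
goes back to Bismut \cite{Bis81}. We have only supplied the details.

\bigskip

{\bf B.} In general $U$ is not a function of the path $x$, since (\ref{U})
involves the noise in the kernel of $X$, which (\ref{ito}) ignores. Let $Q(y)$
be the orthogonal projection of $\R^m$ onto $\ker X(y)$ and put $P=1-Q$. These
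are Borel functions on $M$, with $XP=X$ and $XQ=0$.

Take a second Brownian motion $B'$ in $\R^m$, carried by the second factor of a
product probability space, and write $\E'$ for integration over that factor.
Define $\beta$ by $\beta_0=0$ and
\begin{equation}\label{beta}
d\beta_t=P(x_t)\,dB_t+Q(x_t)\,dB'_t .
\end{equation}
Its matrix of quadratic variations is $\int_0^t(P+Q)\,ds=t\,\mathrm{Id}$, so
$\beta$ is a Brownian motion by L\'evy's theorem. Moreover $X\,d\beta=X\,dB$. By
pathwise uniqueness, the solution of (\ref{ito}) driven by $\beta$ is therefore
the same process $x$. Formula (\ref{bismut}) for $\beta$ reads
\begin{equation}\label{double}
\E\E'\,dF(U')=\E\E'\,F(x)\int_0^T\langle\dot k,P\,dB+Q\,dB'\rangle ,
\end{equation}
where $U'_0=0$ and
\[
dU'=\partial_{U'}X\,(P\,dB+Q\,dB')+(\partial_{U'}b+X\dot k)\,dt .
\]

Now integrate out $B'$. For a predictable $G$ with
$\E\E'\int_0^T|G|^2dt<\infty$,
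\[
\E'\int_0^tG\,dB=\int_0^t(\E'G)\,dB,\qquad \E'\int_0^tG\,dB'=0 .
\]
Both identities are immediate for elementary $G$, and they pass to $L^2$ limits.
Put $V=\E'U'$, an integral in the Banach space of continuous vector fields along
$x$. Since $x$ does not depend on $B'$, we have $\E'\,dF(U')=dF(V)$ and
\begin{equation}\label{V}
dV=\partial_VX\,P\,dB+(\partial_Vb+X\dot k)\,dt,\qquad V_0=0 .
\end{equation}
The term in $dB'$ on the right of (\ref{double}) also disappears.

Let $W_t$ be the fundamental matrix of the linear equation
\begin{equation}\label{W}
dv=\partial_vX\,P\,dB+\partial_vb\,dt ,
\end{equation}
so that $V_t=W_t\int_0^tW_s^{-1}X(x_s)\dot k_s\,ds$. If $X^+$ is the
pseudo-inverse of the matrix $X$, then $P\,dB=X^+(dx-b\,dt)$. Hence the
martingale $\int P\,dB$ is adapted to the completed filtration of $x$, and so
are $W$ and $V$. We have proved:

\medskip
{\it Whatever the rank of $X$, for $F\in BC^1$ and $k\in H$,
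\begin{equation}\label{flat}
\E\,dF\Big(W_\cdot\int_0^\cdot W_s^{-1}X(x_s)\dot k_s\,ds\Big)
=\E\,F(x)\int_0^T\langle\dot k_s,P(x_s)\,dB_s\rangle ,
\end{equation}
and both integrands are functions of the path $x$.}

\medskip
\noindent
{\bf Remarks:} (i) Formula (\ref{flat}) extends to processes $k$ adapted to the
filtration of $x$ with $|k|_H\in L^p$, $1<p<\infty$. Take $F$ bounded,
$\dot k=e1_{(s,t]}$ with $e\in\R^m$, and $G$ a smooth cylindrical function of
the path up to time $s$. Then $dG(V)=0$, so (\ref{flat}) for $FG$ is
(\ref{flat}) for $F$ with $\dot k=G(x)e1_{(s,t]}$. These processes span a dense
subspace of the adapted part of $L^p(\Omega;H)$. Both sides of (\ref{flat}) are
continuous there, by the H\"older and Burkholder--Davis--Gundy inequalities:
$W$ and $W^{-1}$ solve linear equations with bounded coefficients, so their
suprema have all moments. Unbounded $F$ is then treated as in \S A.

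(ii) In \cite{ELL96} the passage from (\ref{bismut}) to path space rests on the
filtering theorem $\E\{T\xi_t(v_0)\mid x\}=W_tv_0$. It is quoted there and
proved in \cite{ELL99}, following \cite{EY93} and \cite{ELL97}. That proof uses
parallel translation in $\ker X$ and its complement to split $B$ into two
independent Brownian motions. It identifies the filtration of one of them with
that of $x$, and writes the equation for $T\xi_t$ in covariant It\^o form. These
steps are avoided above because we condition on $B$, which is independent of
$B'$ by construction.

The filtering theorem is in fact a by-product. If $\xi'$ is the flow driven by
$\beta$, the averaging which gave (\ref{V}) gives $\E'\,T\xi'_t(v_0)=W_tv_0$.
Since $(x,\xi')$ and $(x,\xi)$ have the same law,
$\E\,G(x)T\xi_t(v_0)=\E\,G(x)W_tv_0$ for all bounded measurable $G$.

(iii) The closest earlier treatment is that of \"Ust\"unel \cite{Ust20}. For
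diffusions in $\R^n$ he obtains the It\^o equations (\ref{V}) and (\ref{W}),
and (\ref{flat}) for cylindrical $F$. He deduces them from a martingale
representation theorem for the filtration of $x$, which (\ref{beta}) makes
unnecessary. Completing a degenerate noise by an independent one is itself a
classical device in the theory of weak solutions: see \cite[\S 4.5]{SV79}, and
Cherny's proof \cite{Che02} of uniqueness in law for the pair $(x,B)$. We have
not seen it applied to the present question.

\bigskip

{\bf C.} Suppose now that $X$ has constant rank on $M$. Then $P$ is smooth and
the image $I(X)$ of $X$ is a subbundle of $TM$. Let $Y:I(X)\to\R^m$ be the
inverse of the restriction of $X$ to $(\ker X)^\perp$, so that $YX=P$. The
metric on $I(X)$, the LeJan--Watanabe connection and its Ricci operator are
\[
\langle u,w\rangle=\langle Yu,Yw\rangle_{\R^m},\qquad
\check\nabla_vZ=X\,\partial_v(YZ),\qquad
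\Ric(v)=\sum_i\check R(v,X_i)X_i ,
\]
where $\check R$ is the curvature of $\check\nabla$. The last sum is the trace
of $\check R(v,\cdot)\cdot$ over $I(X)$. It agrees with the definition in
\cite{ELL96} because $\check\nabla$ is metric. Let $\nabla$ be the Levi-Civita
connection of any Riemannian metric on $M$. For $v_0\in T_{x_0}M$, the process
$v_t=W^A_t(v_0)$ of \cite{ELL96} is defined by the covariant equation along $x$
\begin{equation}\label{cov}
Dv=\nabla_vX\,P\circ dB+\big(\nabla_vA-\tfrac12\Ric(v)\big)\,dt .
\end{equation}
It remains to check that the It\^o form of (\ref{cov}) is (\ref{W}).

The tensor $\Gamma(u,Z)=\nabla_uZ-\partial_uZ$ is symmetric, since $\nabla$ has
no torsion. We have $Dv=dv+\Gamma(\circ\,dx,v)$ and
$\circ\,dx=XP\circ dB+A\,dt$. So $\Gamma$ cancels from (\ref{cov}), leaving
\begin{equation}\label{strat}
dv=\partial_vX\,P\circ dB+\big(\partial_vA-\tfrac12\Ric(v)\big)\,dt .
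\end{equation}

Next let $Z$ be a section of $I(X)$ and put $z=YZ$. From the definition of
$\check\nabla$,
\[
\check R(v,u)Z=X\,\partial_vP\,\partial_uz-X\,\partial_uP\,\partial_vz .
\]
Differentiating $XP=X$ and $Pz=z$ gives $X\,\partial P=(\partial X)Q$ and
$Q\,\partial z=(\partial P)z$. Hence
$\check R(v,u)=(\partial_vX\,\partial_uP-\partial_uX\,\partial_vP)Y$, a form of
the Gauss equation. Now $YX_i=Pe_i$, and $XP=X$ says that
$\sum_iP_{ij}\partial_i=\partial_j$. Therefore
\begin{equation}\label{ric}
\Ric(v)=\sum_{i,j}\big(\partial_iP_{ij}\;\partial_vX_j
-\partial_vP_{ij}\;\partial_iX_j\big).
\end{equation}

The martingale parts of $dx$ and $dv$ are $XP\,dB$ and $\partial_vX\,P\,dB$. So
for smooth $g$ the martingale part of $d(\partial_vg)$ is
$\sum_l\partial_v(\partial_lg)\,(P\,dB)^l$. Take $g=X_j$ and use $P^2=P$. We find
that $\partial_vX\,P\circ dB=\sum_{i,j}P_{ij}\,\partial_vX_j\circ dB^i$ exceeds
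the It\^o differential by $\frac12c\,dt$, where
\begin{align*}
c&=\sum_{i,j}\big(\partial_iP_{ij}\;\partial_vX_j
+P_{ij}\,\partial_v(\partial_iX_j)\big)\\
&=\Ric(v)+\partial_v\Big(\sum_{i,j}P_{ij}\,\partial_iX_j\Big)
=\Ric(v)+2\,\partial_v(b-A),
\end{align*}
by (\ref{ric}) and (\ref{ito}). Substituting in (\ref{strat}) gives (\ref{W}).
Thus $W_t^A$ is the restriction of $W_t$ to $T_{x_0}M$. In particular it is an
isomorphism onto $T_{x_t}M$.

Finally $\langle\dot k,P\,dB\rangle=\langle X\dot k,X\,dB\rangle$. In the
notation of \cite{ELL96}, $X(x_s)\,dB_s$ is written $\ptr_s\,d\check B_s$. Here
$\ptr_s$ is parallel translation for $\check\nabla$, and
$\check B=\int\ptr_s^{\,-1}X(x_s)\,dB_s$ is the martingale part of the
anti-development of $x$. So (\ref{flat}) becomes:

\medskip
\noindent
{\bf Theorem} (Elworthy, Le Jan and Li). {\it Suppose that $X$ has constant
rank, let $A$ be any smooth vector field, and define $W^A$ by (\ref{cov}). For
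every $C^1$ function $F$ on $C_{x_0}([0,T];M)$ with bounded derivative and every
$k\in H$,
\begin{multline}\label{main}
\int dF\Big(W^A_\cdot\int_0^\cdot(W_s^A)^{-1}X(\sigma_s)\dot k_s\,ds\Big)\,
\mu(d\sigma)\\
=\int F(\sigma)\int_0^T
\big\langle X(\sigma_s)\dot k_s,\ptr_s\,d\check B_s\big\rangle\,\mu(d\sigma).
\end{multline}
The same holds for adapted $k$ with $|k|_H\in L^p(\mu)$ for some $p>1$.}

\medskip
\noindent
{\bf Remarks:} (i) When $A$ is a section of $I(X)$, equation (\ref{cov}) has a
second form, (7) of \cite{ELL96}. It uses the adjoint semi-connection
$\hat\nabla_{Z}Z_1=\check\nabla_{Z_1}Z-[Z_1,Z]$, with $Z$ a section of $I(X)$.
Differentiating $Z=XYZ$ gives $\partial_vZ=\check\nabla_vZ+\partial_vX\,YZ$, so
$\hat\nabla_ZZ_1=\partial_ZZ_1-\partial_{Z_1}X\,YZ$. Along $x$ this means
\[
\hat Dv=dv-\partial_vX\,P\circ dB-(\partial_vA-\check\nabla_vA)\,dt .
\]
Hence (\ref{strat}) is equivalent to
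$\hat Dv/\partial t=\check\nabla_vA-\frac12\Ric(v)$.

(ii) There are two other routes to formulae of this kind. One starts from a
formula for the derivative of the semigroup and reaches cylindrical functions by
induction on the number of times \cite{EL96}; for sub-Riemannian versions see
\cite{BFG17} and \cite{CGT19}. The other, after Bismut and Driver \cite{Dri92},
differentiates the solution along adapted rotations of the noise as well as
shifts. Bell \cite{Bel07} applies it to degenerate equations, with $A$ in $I(X)$
and $F$ cylindrical. The proof above differentiates only along deterministic
shifts, and treats all of $BC^1$ without approximation by cylindrical functions.

(iii) The remarks in \cite{ELL96} also indicate, without proof, variants for
infinite dimensional noise, Hilbert groups and loop spaces. These are not
considered here.

\bigskip

\begin{center}{\large Version fran\c{c}aise abr\'eg\'ee}\end{center}

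{\bf A.} Le th\'eor\`eme de Cameron--Martin fournit la formule (\ref{bismut}),
valable pour tout mouvement brownien qui dirige l'\'equation (\ref{sde}).

{\bf B.} Soient $Q$ la projection orthogonale sur le noyau de $X$, $P=1-Q$, et
$B'$ une copie ind\'ependante de $B$. Le mouvement brownien
$\beta=\int(P\,dB+Q\,dB')$ produit la m\^eme trajectoire $x$ que $B$. On
\'ecrit (\ref{bismut}) pour $\beta$ et on int\`egre par rapport \`a $B'$, ce qui
donne (\ref{flat}) sans hypoth\`ese sur le rang.

{\bf C.} Lorsque le rang est constant, (\ref{W}) est la forme d'It\^o de
(\ref{cov}), d'o\`u la formule (\ref{main}).

\end{document}
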